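# Skew-cyclic codes by pigeonhole

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boucher, Geiselmann and Ulmer proved that the $\theta$-cyclic codes of length $n$ are the principal left ideals of $\mathbb F_q[X;\theta]/(X^n-1)$. The standard proof uses Euclidean division of skew polynomials and an element of minimal degree. We replace both by the pigeonhole principle. The same count shows that the generator divides $X^n-1$, determines its degree, and gives a basis of the code.

## 1. The theorem

Let $\theta$ be an automorphism of $F=\mathbb F_q$. Let $R=F[X;\theta]$ be the ring of polynomials $\sum a_iX^i$ with multiplication
$$(aX^i)(bX^j)=a\,\theta^i(b)\,X^{i+j}.$$
We put $\deg 0=-\infty$. Degrees add under multiplication, so $R$ has no zero divisors.

Let $n\ge1$ be divisible by the order of $\theta$, and put $f=X^n-1$. Then $f$ commutes with $X$ and with $F$, so $A=R/Rf$ is a ring. A bar denotes reduction modulo $f$.

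We identify a *word* $a=(a_0,\dots,a_{n-1})\in F^n$ with the polynomial $\sum a_iX^i$. Each class in $A$ contains exactly one word, because exponents can be reduced modulo $n$ and nonzero multiples of $f$ have degree at least $n$.

A linear code $C\subseteq F^n$ is *$\theta$-cyclic* if it is closed under the twisted shift
$$Ta=\bigl(\theta(a_{n-1}),\theta(a_0),\dots,\theta(a_{n-2})\bigr).$$

**Theorem** (Boucher–Geiselmann–Ulmer [1]). *A linear code $C\subseteq F^n$ of dimension $k$ is $\theta$-cyclic if and only if $\overline C$ is a principal left ideal $A\overline G$ of $A$. In that case $G$ can be taken to be a right divisor of $X^n-1$ of degree $n-k$, with*
$$C=\{QG: Q\in R,\ \deg Q<k\}.$$

The first sentence is Theorem 1 of [1]. Every left ideal of $A$ is $\overline C$ for some linear code $C$. So the statement also contains Lemma 1 of [1], that every left ideal is generated by a right divisor of $X^n-1$, once we know from identity (1) below that such a $C$ is $\theta$-cyclic.

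## 2. Previous proofs and what is new

All the proofs start from the observation in [1] that $X$ acts on $A$ as $T$. This shows that $\theta$-cyclic codes are left ideals. The work lies in finding the generator. The shortest previous argument I know is the following.

1. **Division.** Prove Ore's theorem [2] that for $G\ne0$ every $P\in R$ can be written $QG+S$ with $\deg S<\deg G$. This is a descent on $\deg P$, cancelling one leading term at a time.
2. **Minimality.** Choose a nonzero $G$ of least degree in the preimage of $\overline C$ in $R$. Divide any element of the preimage, including $f$, by $G$. The remainder lies in the preimage, so it is zero.
3. **Counting.** To obtain the dimension and a basis, count the left multiples of $G$ of degree less than $n$.

This is the method of [1], of the survey [6], of Zhao [7, §2.1], and of the generator theorem in the 2026 paper of Micheli and Papikian [8, §3]. The last paper also proves principality by a second route. It identifies the ambient ring with a matrix ring and uses the structure of modules over a commutative principal ideal domain. The theory has been extended to arbitrary lengths, other moduli and derivations [3, 4, 5].

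**What is new here is the proof, not the statement.** If the counting is done first, steps 1 and 2 become unnecessary. Any nonzero polynomial of small enough degree in the space $C+Ff$ has enough multiples to fill that space, and the pigeonhole principle supplies such a polynomial. Working in $C+Ff$ rather than $C$ handles the divisibility of $f$ and the zero code at the same time.

The ingredients are old. The pigeonhole step is the one behind Singleton's bound [9]. Dimension counts of this kind underlie the genus-zero Riemann–Roch argument, and Axler [10, Ch. 4] uses one to prove the commutative division theorem. To my knowledge the proof below has not been published, although so elementary an argument may be folklore for ordinary cyclic codes.

## 3. The proof

For every word $a$, the multiplication rule gives
$$Xa=Ta+\theta(a_{n-1})f. \tag{1}$$
Since $F$ and $X$ generate $R$, it follows that $C$ is $\theta$-cyclic if and only if $\overline C$ is a left ideal. Assume this holds. It remains to find $G$.

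The space $W=C+Ff$ has $q^{k+1}$ elements, all of degree at most $n$. Those of degree less than $n$ are the codewords, and by (1) left multiplication by $X$ sends them into $W$.

By pigeonhole, two distinct elements of $W$ agree in the $k$ coefficients of $X^{n-k+1},\dots,X^n$. Their difference $G\in W$ is nonzero and has degree at most $n-k$. We can therefore multiply it by $X$ a total of $k$ times without leaving $W$:
$$G,\ XG,\ \dots,\ X^kG\in W.$$
So $W$ contains the $q^{k+1}$ products $QG$ with $\deg Q\le k$. They are distinct because $R$ has no zero divisors. Hence
$$W=\{QG:\deg Q\le k\}. \tag{2}$$

The conclusions are now read off from (2).

- The left ideal $\overline C=\overline W$ contains $\overline G$ and consists of left multiples of $\overline G$, so $\overline C=A\overline G$.
- Since $f\in W$, we have $f=HG$ with $\deg H\le k$. This forces $\deg G=n-k$.
- Taking the elements of degree less than $n$ gives $C=\{QG:\deg Q<k\}$. $\qquad\blacksquare$

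## 4. Remarks

None of these remarks is needed for the proof.

**What has been saved.** The classical proof is itself short, so the gain lies mainly in what must be established along the way. Section 3 uses no auxiliary lemma, division with remainder, cancellation of leading terms, minimal choice or case distinction. It never inverts a field element. Beyond (1), the only property of $R$ that it uses is that degrees add.

If only principality is wanted, one can dispense with $W$. For $k\ge1$, the argument after (1) is then two sentences:

> Two of the $q^k$ codewords agree in their last $k-1$ places, so some nonzero codeword $G$ ends in $k-1$ zeros. The $k$ codewords $T^iG=X^iG$, for $0\le i<k$, have distinct degrees, so they form a basis of $C$.

**Other lengths and moduli.** The hypothesis on the order of $\theta$ served only to make $A$ a ring. Let $f\in R$ be any monic polynomial of any degree $n\ge1$, and define $T$ on words by (1). The proof of (2) is unchanged. Thus every $T$-stable code of dimension $k$ equals $\{QG:\deg Q<k\}$ for a right divisor $G$ of $f$ of degree $n-k$. This recovers the known generator theorem for skew-cyclic codes of arbitrary length, and for skew-constacyclic and skew-polycyclic codes.

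**The count is not Euclidean division in disguise.** With dimensions in place of cardinalities, the same method works in a ring that has no Euclidean algorithm. Take the classical example of the domain
$$B=\mathbb R[x,y]/(x^2+y^2+1).$$
The image $B_d$ of the polynomials of total degree at most $d$ has dimension $2d+1$.

A nonzero ideal $I$ contains some $u+vy\neq0$ with $u,v\in\mathbb R[x]$. It therefore contains the nonzero norm $u^2+(x^2+1)v^2$, and so has finite codimension. The conic has no real point, so every composition factor of $B/I$ is a residue field $\mathbb C$. The codimension is thus an even number $2r$.

Since $\dim B_r>2r$, there is a nonzero $G\in I\cap B_r$. For large $N$, the space $B_N$ maps onto $B/I$. Then $I\cap B_N$ and its subspace $B_{N-r}G$ both have dimension $2(N-r)+1$. Hence $I=BG$.

On the other hand, $B$ is not Euclidean, by Motzkin's argument [11]. The norm shows that its units are the nonzero reals. A nonzero nonunit of least Euclidean size would therefore generate an ideal of codimension $1$, whereas every nonzero ideal has even codimension.
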